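\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EW}{E_{W|\mathcal X_n}}

\title{Efficiency of the Bootstrap Mean for Semiparametric M-Estimation\\ with a Nonsmooth Nuisance Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the nuisance parameter is a function of a linear index, efficient estimation and bootstrap inference ordinarily require a smooth nuisance estimate. We show that resampling can replace smoothing. If the nuisance estimate converges faster than $n^{-3/10}$, the mean of the M-estimator over subsamples of size $n^{5/6}$ is asymptotically linear in $L_2$, and the same replicates give a consistent estimate of its variance. The fitted nuisance may be a step function, and the M-estimator itself need not be root-$n$ consistent. The exponent $3/10$ is sharp under our conditions. The main tool is a pair of exact identities that take the place of the missing score equation. As an application, the bootstrap mean of Cosslett's maximum likelihood estimator attains the semiparametric efficiency bound in the binary choice and current status regression models, with no kernel, penalty or trimming. The same holds for least squares in the homoscedastic monotone single index model.
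\end{abstract}

\section{Introduction}

The appeal of the bootstrap in semiparametric models is that it gives standard errors without a bandwidth or a step size. Cheng and Huang (2010) proved that the exchangeably weighted bootstrap estimates the distribution of a semiparametric M-estimator consistently. Cheng (2015) extended this to moments when the nuisance parameter is root-$n$ estimable, and raised two further problems: slower nuisance rates, and the choice of the bootstrap weights. Tang and Westling (2024) and Lin and Han (2026) treat nuisance parameters fitted by machine learning. All of these results concern estimators that are already asymptotically linear.

That starting point is missing for some of the oldest semiparametric M-estimators. Examples are the maximum likelihood estimator of Cosslett (1983) for binary choice, and least squares in the monotone single index model. There the Euclidean parameter is an argument of the nuisance function, whose estimate is a step function converging at the cube root rate. The score for the Euclidean parameter would involve the derivative of this step function. The bound $O_P(n^{-1/3})$ is due to Murphy, van der Vaart and Wellner (1999) and Balabdaoui, Durot and Jankowski (2019). Balabdaoui and Groeneboom (2021) review the inconclusive evidence on root-$n$ consistency.

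Efficient estimators in such models have been built from kernels, splines or roughness penalties; see Klein and Spady (1993), Ichimura (1993), Murphy et al.\ (1999) and Ding and Nan (2011). Groeneboom and Hendrickx (2018, Section 1) asked whether a simple estimator that does no smoothing can reach the efficiency bound. Their unsmoothed score estimator is root-$n$ consistent but inefficient, and their nearly efficient version estimates a derivative with a kernel. The efficient score estimator of Balabdaoui, Groeneboom and Hendrickx (2019) also uses a kernel.

In this paper we show that the \emph{first bootstrap moment} of the M-estimator is such an estimator, provided that the weights are chosen suitably. The result holds for general index models and assumes no smoothness of the fitted nuisance.
\begin{enumerate}
\item If the nuisance rate is faster than $n^{-1/4}$, the M-estimator has bias $o(n^{-1/2})$ and its H\'ajek projection is the one predicted by the smooth theory (Theorem~\ref{t1}).
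\item If the rate is faster than $n^{-3/10}$, its mean over subsamples of size $n^{5/6}$ is equivalent to that projection in $L_2$. A mixed bootstrap moment estimates the variance consistently (Theorem~\ref{t2}). The subsample size is the same for every model covered.
\item For each exponent between $1/4$ and $3/10$ there is an example in which no subsample size gives a mean squared error of order $1/n$ (Proposition~\ref{p1}).
\end{enumerate}
We verify the conditions for convex classes of link functions (Theorem~\ref{t3}), and in particular for the two classical estimators above (Corollary~\ref{c2}).

Averaging over subsamples is the version of bagging (Breiman, 1996) analysed by B\"uhlmann and Yu (2002). Shi, Lu and Song (2018) and Banerjee, Durot and Sen (2019) showed that averaging over disjoint blocks improves on the cube root rate in other problems, where no root-$n$ efficiency bound is available. Our variance estimate is the infinitesimal jackknife of Efron (2014); see also Wager and Athey (2018). What is new here is the calculation of the bias and the projection of an estimator that has no tractable expansion.

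\section{Preliminary}

\subsection{Semiparametric M-Estimation}

Let $\mathcal X_n=(X_1,\ldots,X_n)$ be independent copies of $X=(T,Z,V)$ with law $P$, where $T\in\R$, $Z\in\R^d$ and $V$ is arbitrary. We consider criteria of the form
\[
m(\theta,\eta)(X)=\ell_\eta(T+\theta'Z,V),\qquad \theta\in\R^d,\quad \eta\in\mathcal H_n .
\]
Throughout, the family $\{\ell_\eta:\eta\in\mathcal H_n\}$ is assumed to be \emph{closed under translations of the first argument}. In other words, the nuisance parameter absorbs the intercept. The set $\mathcal H_n$ may depend on $n$. With $(\theta_0,\eta_0)$ the true value, put
\[
\mathcal D_n=\{m(\theta,\eta)-m(\theta_0,\eta_0):\theta\in\R^d,\ \eta\in\mathcal H_n\},\qquad
\Psi_n=\Psi(X_1,\ldots,X_n)=\sup_{D\in\mathcal D_n}\sum_{i=1}^nD(X_i).
\]
The M-estimator $(\wh\theta_n,\wh\eta_n)$ is a near maximizer that is symmetric in the observations. We write
\[
\wh D=m(\wh\theta_n,\wh\eta_n)-m(\theta_0,\eta_0),\qquad \epsilon_n=\Psi_n-\sum_{i=1}^n\wh D(X_i)\ge0 .
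\]
Suprema and estimators are assumed measurable. The empirical measure is $\Pn$, and $P\wh D$ denotes the integral over a new observation with $\wh D$ held fixed.

\subsection{Exchangeably Weighted Bootstrap}

Let $S$ be a uniformly chosen subset of $\{1,\ldots,n\}$ of size $k$, and let $W_{ni}=(n/k)1\{i\in S\}$. These are the delete-$(n-k)$ jackknife weights of Pr{\ae}stgaard and Wellner (1993), with variance $c^2=(n-k)/k$. Cheng (2015) requires $c^2$ to converge, whereas we let it diverge. Let $\wh\theta^*$ be the estimator $\wh\theta_k$ computed from $\{X_i:i\in S\}$, and let $\EW$ denote expectation given the data. The bootstrap mean and its variance estimate are
\begin{equation}\label{def}
\bar\theta=\EW\wh\theta^*,\qquad
\wh\Sigma=\frac1n\sum_{i=1}^n\wh\psi_i\wh\psi_i',\quad\text{where}\quad
\wh\psi_i=k\,\EW\{(W_{ni}-1)(\wh\theta^*-\bar\theta)\}.
\end{equation}
Replacing $\EW$ throughout (\ref{def}) by the average over $B$ independent draws of $S$ gives $\bar\theta_B$ and $\wh\Sigma_B$.

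\section{Main Result: Efficiency and Variance Consistency}

We write $\lesssim$ for inequality up to a constant, $|\cdot|$ for the Euclidean norm and $\|\cdot\|_q$ for the $L_q$ norm. A dot denotes a derivative. The notation $\xi_n\prec c_n$, or $\xi_n=O_\prec(c_n)$, means that
\[
\|\xi_n\|_q=O(n^\kappa c_n)\quad\text{for all } q\ge1 \text{ and } \kappa>0 .
\]
Let $\tZ=(1,Z')'$. For $t\in\R^{1+d}$ define
\[
X^t=(T-t'\tZ,Z,V),\qquad e_t(X)=m(\theta_0,\eta_0)(X^t)-m(\theta_0,\eta_0)(X).
\]
The nuisance rate is $\delta_n=n^{-a}$, where $1/4<a\le1/2$.

\begin{enumerate}
\item[M1.] Given $(Z,V)$, the variable $T$ has a positive, twice continuously differentiable density $p(\cdot|Z,V)$. The variables $Z$, $s(X)=(\dot p/p)(T|Z,V)$ and $(\ddot p/p)(T|Z,V)$ have moments of all orders. Moreover, $|Pe_t|+Pe_t^2\lesssim|t|^2$ for $|t|\le1$.

\item[M2.] We have $\epsilon_n\prec n^{-1}$ and
\[
n^{-1}|\Psi_n|+|P\wh D|+P\wh D^2+\Pn\wh D^2\prec\delta_n^2 .
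\]
There are functions $F_n$ such that $D\le F_n$ for all $D\in\mathcal D_n$, $|\wh D|\le F_n$, and $F_n(X^t)\prec1$ uniformly in $|t|\le1$.

\item[M3.] There are a nonsingular matrix $A$ and centred functions $\phi_0,\phi_1$, with moments of all orders, such that
\[
P(\wh Ds)=\Pn\phi_0+O_\prec(\delta_n^2),\qquad
P(\wh DZs)=A(\wh\theta_n-\theta_0)+\Pn\phi_1+O_\prec(\delta_n^2).
\]
\end{enumerate}
Condition M1 concerns the true distribution only, and M2 is a rate of convergence. Condition M3 expands two smooth linear functionals of the fit. Its second part does not require $P(\wh DZs)$ to be small, so it is not a score equation for $\theta$. In Section~\ref{s4} it follows from optimality in $\eta$ at fixed $\theta$. Define
\[
\psi=A^{-1}(Z\phi_0-\phi_1),\qquad \Sigma=P\psi\psi' .
\]

The score equation for $\theta$ is replaced by the following lemma. Let $X_0$ be one more independent observation. Put $\Psi^+=\sup_{D\in\mathcal D_n}\sum_{i=0}^nD(X_i)$ and
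\[
\Gamma_0=E\{\Psi^+s(X_0)\mid\mathcal X_n\},\qquad \Gamma_1=E\{\Psi^+Z_0s(X_0)\mid\mathcal X_n\}.
\]

\begin{lemma}\label{l1}
Under M1 and M2,
\[
E\Gamma_0=0,\qquad E\Gamma_1=0,\qquad\text{and}\qquad E(\Gamma_1\mid X_1)=Z_1E(\Gamma_0\mid X_1).
\]
\end{lemma}

Adding an affine function of $Z$ to $T$ does not change the maximum of the criterion. Differentiating its expectation puts the derivative on the true density, which is smooth. The conditional identity uses the affine functions that vanish at $Z_1$, since these leave $X_1$ in place. Pimentel (2014) obtains the mean location of the maximum of a process by a related differentiation of an expected maximum.

\begin{theorem}\label{t1}
Suppose that M1--M3 hold, and let $\psi_n(X_1)=n\{E(\wh\theta_n\mid X_1)-E\wh\theta_n\}$. Then
\begin{align}
|E\wh\theta_n-\theta_0|&\prec\delta_n^2,\label{bias}\\
\|\psi_n-\psi\|_2&\prec\sqrt n\,\delta_n^2,\label{proj}\\
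E|\wh\theta_n-\theta_0|^2&\prec\delta_n/\sqrt n .\label{mse}
\end{align}
\end{theorem}

Thus $\wh\theta_n-\theta_0$ equals $\Pn\psi$, plus a term that is uncorrelated with every linear statistic, plus $o(n^{-1/2})$ in $L_2$. The middle term may be the largest of the three. Averaging over subsamples shrinks it and preserves the bias and the projection.

\begin{theorem}\label{t2}
Suppose that M1--M3 hold with $a>3/10$, and let $k\asymp n^\beta$ with
\begin{equation}\label{range}
\frac1{4a}<\beta<\frac2{3-2a}.
\end{equation}
The choice $\beta=5/6$ satisfies (\ref{range}) for every such $a$. Then
\[
nE|\bar\theta-\theta_0-\Pn\psi|^2\longrightarrow0\qquad\text{and}\qquad E|\wh\Sigma-\Sigma|\longrightarrow0 .
\]
In particular, $\sqrt n(\bar\theta-\theta_0)$ converges to $N(0,\Sigma)$ in distribution and in its first two moments.
\end{theorem}

\begin{corollary}\label{c1}
Suppose that M1--M3 hold with $a>3/10$, and let $k\asymp n^{5/6}$.
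\begin{enumerate}
\item[(i)] If $B\ge n^{1/3}$, then $nE|\bar\theta_B-\bar\theta|^2\to0$. If $B\ge n^{7/6}$, then $\wh\Sigma_B\to\Sigma$ in probability.
\item[(ii)] If $\Sigma$ is nonsingular, then $n(\bar\theta-\theta_0)'\wh\Sigma^{-1}(\bar\theta-\theta_0)$ converges in distribution to $\chi^2_d$. The same holds for $(\bar\theta_B,\wh\Sigma_B)$ with $B\ge n^{7/6}$.
\item[(iii)] Let $\bar\theta^\circ$ be $\bar\theta$ recomputed, with the same $k$, after deleting $h$ observations at random, where $h/n$ has a limit in $(0,1)$. With $c^2=h/(n-h)$, the usual bootstrap variance estimate $(n/c^2)\EW(\bar\theta^\circ-\bar\theta)(\bar\theta^\circ-\bar\theta)'$ converges to $\Sigma$ in $L_1$.
\end{enumerate}
\end{corollary}

The next result shows that the exponent $3/10$ cannot be lowered.

\begin{proposition}\label{p1}
For every $a\in(1/4,3/10)$ there is an M-estimator satisfying M1--M3 for which
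\[
\min_{1\le k\le n}nE|\bar\theta-\theta_0|^2\longrightarrow\infty .
\]
\end{proposition}

\section{Single Index and Binary Choice Models}\label{s4}

Let $V=Y$ be a real response and let $U=T+\theta_0'Z$. Take $b(x)=x^2/2$, or $b(x)=\log(1+e^x)$ when $Y\in\{0,1\}$. The model and the criterion are
\[
E(Y\mid T,Z)=\mu_0(U),\quad\mu_0=\dot b\circ\eta_0,\qquad
m(\theta,\eta)(X)=Y\eta(T+\theta'Z)-b\{\eta(T+\theta'Z)\}.
\]
The first choice of $b$ gives least squares. The second gives the likelihood of the binary choice model, which is also that of current status linear regression. Write $\varepsilon=Y-\mu_0(U)$, $\bar z(u)=E(Z\mid U=u)$, and
\begin{equation}\label{eif}
A=E\{\ddot b(\eta_0(U))\,\dot\eta_0(U)^2\Var(Z\mid U)\},\qquad
\psi=A^{-1}\varepsilon\,\dot\eta_0(U)\{Z-\bar z(U)\}.
\end{equation}
For the likelihood, $A$ is the efficient information and $\psi$ is the efficient influence function (Cosslett, 1987; Groeneboom and Hendrickx, 2018). For least squares, $\psi$ is efficient when $\Var(Y\mid T,Z)$ is constant (Balabdaoui, Groeneboom and Hendrickx, 2019).

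We call a sequence \emph{negligible} if it is $O_\prec(n^{-C})$ for every $C$, and an event negligible if its probability is. The conditions are as follows.
\begin{enumerate}
\item[R1.] The conditions on $p$ in M1 hold, and $X$ has moments of all orders. The functions $\eta_0$ and $\bar z$ have respectively three and two continuous derivatives, all of at most polynomial growth. The matrix $A$ is nonsingular.
\item[R2.] The class $\mathcal H_n$ is convex, translation invariant and uniformly bounded by $K_n=n^{o(1)}$, $K_n\ge1$. There are $L_n=n^{o(1)}$ and $\tau_n=n^{-o(1)}$ with two properties. The event $\{|U|+|Z|+|Y|>L_n-1\}$ is negligible. For each $g\in\{\dot\eta_0,\bar z_1\dot\eta_0,\ldots,\bar z_d\dot\eta_0\}$, both functions $\eta_0\pm\tau_ng$ agree on $[-L_n,L_n]$ with members of $\mathcal H_n$.
\item[R3.] For some $0<\nu<4/3$, the class $\{\eta(T+\theta'Z):\theta\in\R^d,\eta\in\mathcal H_n\}$ has $L_2$ entropy at most $n^{o(1)}r^{-\nu}$ at every radius $r>0$, uniformly over empirical measures on $n$ points. Uniformly in $n,\theta$ and $\eta$,
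\begin{equation}\label{ident}
P[\dot b\{\eta(T+\theta'Z)\}-\mu_0(U)]^2\gtrsim|\theta-\theta_0|^2\wedge1 .
\end{equation}
\end{enumerate}

\begin{theorem}\label{t3}
Suppose that R1--R3 hold, $\epsilon_n\prec n^{-1}$ and $|\wh\theta_n|\le n$. Then M1--M3 hold with $a=1/(2+\nu)>3/10$, and with $A$ and $\psi$ as in (\ref{eif}).
\end{theorem}

Now let $\wh\theta_n$ maximize the criterion over $\theta\in\R^d$ and \emph{all} nondecreasing $\eta$, with infinite values allowed in the binary case. This is the monotone single index least squares estimator, or Cosslett's estimator. A maximizer exists, because the profile criterion depends on $\theta$ only through the ordering of the indices. Any symmetric choice of maximizer may be used. We reset $\wh\theta_n$ to zero if $|\wh\theta_n|>n$, so that its moments exist.

\begin{corollary}\label{c2}
Suppose that R1 holds, that $\dot\eta_0>0$, and that $\ddot\eta_0/\dot\eta_0$ has at most polynomial growth. Then both estimators satisfy M1--M3 with $a=1/3$. Hence their bias is $O(n^{-2/3+\kappa})$ for every $\kappa>0$. If $k\asymp n^\beta$ with $3/4<\beta<6/7$, then
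\[
\sqrt n(\bar\theta-\theta_0)-\frac1{\sqrt n}\sum_{i=1}^nA^{-1}\varepsilon_i\dot\eta_0(U_i)\{Z_i-\bar z(U_i)\}\longrightarrow0\quad\text{in }L_2,
\]
and $\wh\Sigma$ is consistent for the limiting covariance matrix. For Cosslett's estimator, $\bar\theta$ is semiparametrically efficient and $\wh\Sigma\to A^{-1}$ in $L_1$.
\end{corollary}

For example, the design may be jointly normal and nondegenerate. Alternatively, $Z$ may be bounded, possibly discrete, with nonsingular covariance, and $T$ normal given $Z$ with linear mean and constant variance. With either design, the conditions hold for the logit and probit models. They also hold for regression with normal errors and a link such as $u+u^3$.

The method has limits. It needs one regressor with a smooth positive conditional density, so uniform designs are not covered. It does not give the limit law of $\wh\theta_n$ itself, and it says nothing about Efron's bootstrap applied to $\wh\theta_n$. We do not claim that the range $3/4<\beta<6/7$ is the widest possible for monotone links.

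\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We write $\delta=\delta_n$. By \emph{truncation} we mean the following consequence of the Markov and H\"older inequalities. If $\xi_n\prec1$ and $\zeta_n\prec n^C$, then for each $\kappa>0$ the product $|\xi_n\zeta_n|$ is at most $n^\kappa|\zeta_n|$ plus a negligible term.

\subsection{Proof of Lemma \ref{l1}}

The law $P_t$ of $X^t$ has density $p_t=p(T+t'\tZ\mid Z,V)$ with respect to the product of Lebesgue measure and the law of $(Z,V)$. By M1 and the continuity of translations in $L_2$, this family is differentiable in quadratic mean at $t=0$, with score $\tZ s$. Let $f$ be a function of finitely many independent observations with $\sup_{|t|\le1}E_tf^2<\infty$. Then
\begin{equation}\label{diff}
\nabla_tE_tf\big|_{t=0}=E\Big\{f\sum_i\tZ_is(X_i)\Big\}.
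\end{equation}
Indeed, if $q_t$ is the root of the joint density, then $E_tf-Ef=\int(q_t-q_0)f(q_t+q_0)$. The factor $f(q_t+q_0)$ is bounded in $L_2$ and converges weakly to $2fq_0$.

By M2, $|\Psi^+|\le\sum_{i=0}^nF_n(X_i)$, so (\ref{diff}) applies to $\Psi^+$. By translation invariance, the functions $x\mapsto m(\theta,\eta)(x^t)$ form the same family for every $t$. Therefore
\begin{equation}\label{inv}
\Psi^+(X_0^t,\ldots,X_n^t)=\Psi^+(X_0,\ldots,X_n)-\sum_{i=0}^ne_t(X_i),
\end{equation}
and likewise for $\Psi$. Since $Pe_t=O(|t|^2)$, the expectation of (\ref{inv}) has zero gradient at $t=0$. By (\ref{diff}) and symmetry, $E\{\Psi^+\tZ_0s(X_0)\}=0$. This gives $E\Gamma_0=0$ and $E\Gamma_1=0$.

Next fix $X_1=x_1$, with covariate $z_1$, and a vector $v\in\R^d$. For $t=r(-v'z_1,v')'$ we have $x_1^t=x_1$. Integrate (\ref{inv}) over the other $n$ observations and differentiate at $r=0$. The same argument gives
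\[
E\{\Psi^+v'(Z_0-z_1)s(X_0)\mid X_1=x_1\}=0,
\]
which is the conditional identity. $\Box$

\subsection{Proof of Theorem \ref{t1}}

\emph{Step 1: the gain from refitting.} Let
\[
R=\Psi^+-\sum_{i=0}^n\wh D(X_i)=\Psi^+-\Psi_n+\epsilon_n-\wh D(X_0).
\]
Then $0\le R\le2\sum_{i=0}^nF_n(X_i)$. Let $\Psi^{(i)}$ be the supremum defining $\Psi^+$ with $X_i$ omitted, so that $\Psi^{(0)}=\Psi_n$. For each $D\in\mathcal D_n$,
\[
\sum_{0\le i\le n,\ i\ne1}\Big\{\sum_{j=0}^nD(X_j)-\Psi^{(i)}\Big\}\le\sum_{0\le i\le n,\ i\ne1}D(X_i)\le\Psi^{(1)} .
\]
Taking the supremum over $D$ gives the self-bounding inequality $\sum_{i\ne1}(\Psi^+-\Psi^{(i)})\le\Psi^{(1)}$. Given $X_1$, the $n$ terms on the left have the same law, and $\Psi^{(1)}$ is independent of $X_1$. Thus $E(\Psi^+-\Psi_n\mid X_1)\le E\Psi_n/n$, and M2 yields
\begin{equation}\label{R}
0\le E(R\mid X_1)\le E\Psi_n/n+E(\epsilon_n-P\wh D\mid X_1)\prec\delta^2 .
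\end{equation}
Because $P(\tZ s)=0$,
\[
(\Gamma_0,\Gamma_1')'=P(\wh D\tZ s)+E\{R\tZ_0s(X_0)\mid\mathcal X_n\}.
\]
Combining this with M3, we can write
\begin{equation}\label{G}
\Gamma_0=\Pn\phi_0+Q_0,\qquad\Gamma_1=A(\wh\theta_n-\theta_0)+\Pn\phi_1+Q_1 .
\end{equation}
Each coordinate $Q$ of $(Q_0,Q_1)$ is symmetric in the observations and satisfies $Q\prec n$. Since $R\ge0$, truncation of $\tZ_0s(X_0)$ and (\ref{R}) give
\begin{equation}\label{Q}
E(|Q|\mid X_1)\prec\delta^2 .
\end{equation}

\emph{Step 2: bias and projection.} Take expectations in (\ref{G}). Lemma~\ref{l1} gives $A(E\wh\theta_n-\theta_0)=-EQ_1$, which proves (\ref{bias}).

We have no useful $L_2$ bound for $Q$. To bound its projection we use the argument behind the level-one inequality for Boolean functions (Talagrand, 1996). Let $\rho(X_1)=E(Q\mid X_1)-EQ$, so that $\rho\prec\delta^2$ by (\ref{Q}). Rosenthal's inequality with a large exponent gives $\sum_{i=1}^n\rho(X_i)\prec\sqrt n\|\rho\|_2+\delta^2$. By symmetry, truncation and (\ref{Q}),
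\[
n\|\rho\|_2^2=E\Big\{Q\sum_{i=1}^n\rho(X_i)\Big\}\prec\delta^2(\sqrt n\|\rho\|_2+\delta^2).
\]
Hence $\|\rho\|_2\prec\delta^2/\sqrt n$. By truncation the same bound holds for $\|Z\rho\|_2$.

Let $\rho_0$ and $\rho_1$ be these projections of $Q_0$ and $Q_1$. As $\Gamma_0$ and $\Gamma_1$ are centred, (\ref{G}) gives
\[
nE(\Gamma_0\mid X_1)=(\phi_0+n\rho_0)(X_1),\qquad nE(\Gamma_1\mid X_1)=(A\psi_n+\phi_1+n\rho_1)(X_1).
\]
The conditional identity of Lemma~\ref{l1} now reads $A\psi_n=Z\phi_0-\phi_1+n(Z\rho_0-\rho_1)$. This proves (\ref{proj}). Since $P\psi_n=0$ and $a>1/4$, it also shows that $P\psi=0$.

\emph{Step 3: mean squared error.} Replacing $X_i$ by an independent copy $\check X_i$ lowers $\Psi_n$ by at most $\wh D(X_i)-\wh D(\check X_i)+\epsilon_n$. The Efron--Stein inequality and M2 therefore give $\Var\Psi_n\prec n\delta^2$.

Put $r=(\delta/\sqrt n)^{1/2}$. Then $nr^2=\sqrt n\,\delta$ and $r\ge n^{-1/2}\vee\delta^2$. Fix a coordinate $Z^{(j)}$ of $Z$ and a sign, and choose $t$ with $t'\tZ=\pm rZ^{(j)}$. By (\ref{inv}) and M1,
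\begin{equation}\label{conc}
\|\Psi_n-E\Psi_n\|_2+\|\Psi(X_1^t,\ldots,X_n^t)-E\Psi_n\|_2\prec nr^2 .
\end{equation}

We now produce a sample from nearly the same law $P_t$ in a second way, by replacing a few observations. Let $\lambda=n^\kappa r$ with $\kappa>0$ small. For each $q\ge1$, Minkowski's inequality gives
\[
\Big(\int|p_t^{1/q}-p_0^{1/q}|^q\Big)^{1/q}\le r\|Zs\|_q/q .
\]
Since $(1-\lambda)^{1/q}\le1-\lambda/q$, it follows that $P\{p_t<(1-\lambda)p_0\}\le(r\|Zs\|_q/\lambda)^q$. This probability is therefore negligible. Let $G$ be the probability measure with density proportional to $\{p_t-(1-\lambda)p_0\}_+$, and put $P^\dagger=(1-\lambda)P+\lambda G$. Then $P^\dagger\le P+P_t$, and the total variation distance between $P^\dagger$ and $P_t$ is negligible.

Independently for each $i$, let $X_i^\dagger=X_i$ with probability $1-\lambda$, and otherwise draw $X_i^\dagger$ from $G$. Write $\Psi^\dagger=\Psi(X_1^\dagger,\ldots,X_n^\dagger)$. The moment bounds on $F_n$ show that $(P^\dagger-P_t)\wh D$ is negligible. Together with (\ref{conc}), they also give $\|\Psi^\dagger-\Psi_n\|_2\prec nr^2$. Evaluating the new sum at the old fit $\wh D$, we obtain
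\[
E(\Psi^\dagger\mid\mathcal X_n)\ge(1-\lambda)(\Psi_n-\epsilon_n)+n\lambda G\wh D
=\Psi_n+n(P^\dagger-P)\wh D+O_\prec(n\lambda\delta^2+n^{-1}).
\]
A second order expansion of $p_t$, using M1 and $|\wh D|\le F_n$, gives
\[
(P_t-P)\wh D=\pm rP(\wh DZ^{(j)}s)+O_\prec(r^2).
\]
Consequently
\[
\pm nrP(\wh DZ^{(j)}s)\le E(\Psi^\dagger\mid\mathcal X_n)-\Psi_n+O_\prec(n^{1+\kappa}r^2).
\]
Both signs and every small $\kappa$ are allowed, so $\|P(\wh DZs)\|_2\prec r$. By M3, $\|\wh\theta_n-\theta_0\|_2\prec r+n^{-1/2}+\delta^2\lesssim r$. This is (\ref{mse}). $\Box$

\subsection{Proofs of Theorem \ref{t2} and Corollary \ref{c1}}

The estimator $\bar\theta$ is a $U$-statistic with kernel $\wh\theta_k$. Its Hoeffding decomposition is
\begin{equation}\label{hoef}
\bar\theta=E\wh\theta_k+\Pn\psi_k+\sum_{j=2}^kU_{nj},\qquad
E|U_{nj}|^2=\sigma_j^2\binom kj\Big/\binom nj\le\sigma_j^2(k/n)^j .
\end{equation}
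The terms are orthogonal, and $\sigma_j^2$ is the second moment of the component of order $j$ of $\wh\theta_k$. In particular $\sum_j\sigma_j^2\le v_k:=E|\wh\theta_k-\theta_0|^2$. Theorem~\ref{t1}, at sample size $k$, gives for every $\kappa>0$
\[
nE|\bar\theta-\theta_0-\Pn\psi|^2\le n|E\wh\theta_k-\theta_0|^2+\|\psi_k-\psi\|_2^2+\frac{k^2v_k}n
\lesssim k^\kappa\Big(nk^{-4a}+\frac{k^{3/2-a}}n\Big).
\]
Under (\ref{range}) this tends to zero for small $\kappa$. For $\beta=5/6$, each inequality in (\ref{range}) is equivalent to $a>3/10$.

Let a superscript $(i)$ mean that $X_i$ is removed from the full sample. Splitting $\EW$ according to whether $i\in S$ shows that $\wh\psi_i=(n-k)(\bar\theta-\bar\theta^{(i)})$. The linear term of (\ref{hoef}) contributes
\[
\frac{n-k}{n-1}\{\psi_k(X_i)-\Pn\psi_k\}
\]
to $\wh\psi_i$. This tends to $\psi(X_i)$ in $L_2$, because $k/n\to0$. Since $U_{nj}$ is the average of the $U_{nj}^{(i)}$ over $i$, symmetry gives
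\[
E|U_{nj}^{(i)}-U_{nj}|^2=E|U_{nj}^{(i)}|^2-E|U_{nj}|^2=\frac j{n-j}E|U_{nj}|^2 .
\]
For $k\le n/2$, the contribution of the remaining terms thus has second moment at most $n\sum_{j\ge2}j(k/n)^j\sigma_j^2\le2k^2v_k/n\to0$. Hence $\|\wh\psi_i-\psi(X_i)\|_2\to0$. The Cauchy--Schwarz inequality and the law of large numbers give $E|\wh\Sigma-\Sigma|\to0$. This proves Theorem~\ref{t2}.

For the corollary, (\ref{mse}) gives $v_k=o(k^{-4/5})=o(n^{-2/3})$. Thus $nE|\bar\theta_B-\bar\theta|^2\le nv_k/B\to0$ when $B\ge n^{1/3}$. Now let $B\ge n^{7/6}$, index the draws by $l$, and put
\[
\widetilde\psi_i=\frac kB\sum_{l=1}^B\{W_{ni}(l)-1\}\{\wh\theta^*(l)-\theta_0\}.
\]
Its conditional mean is $\wh\psi_i$, and $\sum_i(W_{ni}-1)^2\le n^2/k$. Therefore $n^{-1}\sum_iE|\widetilde\psi_i-\wh\psi_i|^2\le nkv_k/B\to0$. Replacing $\theta_0$ by $\bar\theta_B$ changes the $\widetilde\psi_i$ by amounts whose average square is $O_P(nk/B)|\bar\theta_B-\theta_0|^2=o_P(1)$. This proves (i), and (ii) follows by Slutsky's lemma.

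For (iii), apply Theorem~\ref{t2} at the sample sizes $n$ and $n-h$. With $\Pn^\circ$ the empirical measure of the retained observations, $\bar\theta^\circ-\bar\theta=(\Pn^\circ-\Pn)\psi+o(n^{-1/2})$ in $L_2$. The conditional covariance of $(\sqrt n/c)(\Pn^\circ-\Pn)\psi$ is the sample covariance of the $\psi(X_i)$, which tends to $\Sigma$ in $L_1$. $\Box$

\subsection{Proof of Proposition \ref{p1}}

Let $T$ be standard normal, and let $Z$ and $Y$ be symmetric random signs, all independent. Take $V=(Z,Y)$, $\theta_0=0$ and $\ell_{\eta_0}(u,V)=-u^2/2$. Then M1 holds with $s=-T$. Fix $\gamma\in(4a/3,2/5)$, so that $\gamma>1/3$, and let $K=\lfloor n^\gamma\rfloor$. The family $\{\ell_\eta\}$ consists of the functions
\[
-\tfrac12(u-\delta^2z-c)^2+yg(u-\delta^2z)-\tfrac12\sum_{j\le K}(\alpha_j^2+\beta_j^2),\qquad
g(u)=\sum_{j=1}^K(\alpha_j\cos ju+\beta_j\sin ju),
\]
with $c\in\R$ and $\sup|g|\le1$. It is closed under translations in $u$.

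Write $\vartheta=\theta-\delta^2$, $U_i(\vartheta)=T_i+\vartheta Z_i$ and $d_K(u)=\sum_{j=1}^K\cos ju$. Without the constraint on $g$, the maximizers at fixed $\vartheta$ are $c_\vartheta=\Pn U(\vartheta)$ and $g_\vartheta(u)=n^{-1}\sum_iY_id_K\{u-U_i(\vartheta)\}$. The profile criterion is
\[
-\frac12\sum_i\{U_i(\vartheta)-c_\vartheta\}^2+\frac K2+N(\vartheta),\qquad
N(\vartheta)=\frac1{2n}\sum_{i\ne j}Y_iY_jd_K\{U_i(\vartheta)-U_j(\vartheta)\}.
\]
The square of the $l$th derivative $d_K^{(l)}(T+u)$ is at most $K^{2l+2}$, and its mean is of exact order $K^{2l+1}$, uniformly in $u$. By Bernstein's inequality, a sum of $n$ independent such squares is $O_\prec(nK^{2l+1})$. Apply Khintchine's inequalities of orders one and two to the signs $Y_i$, and take a maximum over a grid of polynomial size in one period. This gives
\[
\sup_{\vartheta,u}|g_\vartheta(u)|\prec\sqrt{K/n},\qquad\sup_\vartheta|N^{(l)}(\vartheta)|\prec K^{l+1/2},\quad l=0,1,2 .
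\]
Since $\gamma<2/5$, outside a negligible event the constraint is inactive and the profile criterion is strictly concave. Its first order condition yields $\wh\vartheta\prec K^{3/2}/n$ and
\begin{equation}\label{ex}
\wh\vartheta=\dot N(0)/n+O_\prec(n^{-1/2}+K^4/n^2).
\end{equation}
Set $(\wh\vartheta,\wh c,\wh g)=0$ if the constraint is active, if concavity fails, or if $|\wh\vartheta|+|\wh c|>1$. Then
\[
\wh D=-T(\wh\vartheta Z-\wh c)-\tfrac12(\wh\vartheta Z-\wh c)^2+Y\wh g(T+\wh\vartheta Z)-\tfrac12\sum_j(\wh\alpha_j^2+\wh\beta_j^2).
\]
Since $K\le n\delta^2$, the bounds above give M2, with $F_n$ a multiple of $1+T^2$. Also $P(\wh Ds)=-\wh c=-\Pn T+O_\prec(\delta^2)$ and $P(\wh DZs)=\wh\theta_n-\delta^2$. Hence M3 holds.

The symmetry $Z\mapsto-Z$ gives $E\wh\theta_n=\delta_n^2$. The variable $\dot N(0)$ is a degenerate $U$-statistic of order two, with variance of exact order $K^3$. The remainder in (\ref{ex}) is $o(K^{3/2}/n)$ in $L_2$. So $\sigma_2^2\asymp k^{3\gamma-2}$ in (\ref{hoef}), and for all $k$ above some $k_0$,
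\[
nE|\bar\theta-\theta_0|^2\gtrsim nk^{-4a}+k^{3\gamma}/n .
\]
As $3\gamma>4a$, the minimum of the right side over $k$ diverges. For $k\le k_0$ the bias term alone diverges. $\Box$

\subsection{A Maximal Inequality}\label{amax}

The following bound is standard. Let $\mathcal G_n$ be uniformly bounded by $n^{o(1)}$ and satisfy the entropy bound of R3. Then, with $\delta=n^{-1/(2+\nu)}$,
\begin{equation}\label{max}
\sup_{f\in\mathcal G_n}\frac{|(\Pn-P)f|}{\delta\|f\|_2+\delta^2}\prec1 .
\end{equation}

\emph{Proof.} For $r\ge\delta$ let $E_r=E\sup_{\|f\|_2\le r}|(\Pn-P)f|$. Symmetrization and contraction give $E\sup_{\|f\|_2\le r}\Pn f^2\le n^{o(1)}(r^2+E_r)$. Dudley's bound and Jensen's inequality then give
\[
E_r\le n^{o(1)}n^{-1/2}(r^2+E_r)^{1/2-\nu/4}\le n^{o(1)}\delta(r^2+E_r)^{1/2}.
\]
Hence $E_r\le n^{o(1)}\delta r$. By Theorem 2.14.5 of van der Vaart and Wellner (1996), for $q\ge2$ the $L_q$ norm of the supremum is at most a constant times $E_r+n^{-1+1/q+o(1)}$. Take $q$ large and sum over the $O(\log n)$ relevant dyadic values of $r$. $\Box$

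\subsection{Proof of Theorem \ref{t3}}

The bounds on $e_t$ in M1 follow from Taylor's formula and $E(\varepsilon\mid T,Z)=0$. In M2 we may take $F_n=CK_n^2(1+|X|)^C$. For given $(\theta,\eta)$ put $x=\eta(T+\theta'Z)$ and $x_0=\eta_0(U)$, and define
\[
\Delta=\dot b(x)-\dot b(x_0),\qquad H=b(x)-b(x_0)-\dot b(x_0)(x-x_0)\ge0 .
\]
Then $D=\varepsilon(x-x_0)-H$ and $PD=-PH$. Both choices of $b$ satisfy $|b^{(3)}|\le\ddot b\le1$. Taylor's formula with integral remainder gives
\begin{equation}\label{breg}
\Delta^2\le2H,\qquad|\Delta-\ddot b(x_0)(x-x_0)|\le H,\qquad\ddot b(x_0)(x-x_0)^2\le(2+|x-x_0|)H .
\end{equation}
A hat denotes evaluation at the estimator.

Let $\mathcal B_n=\{|U|+|Z|+|Y|\le L_n-1\}$. All observations lie in $\mathcal B_n$ outside a negligible event, and integrals over its complement are negligible. Every quantity below is $O_\prec(n^C)$, so negligible events may be discarded. Let $g$ be as in R2. On $\mathcal B_n$, each of $D$, $D^2$, $\Delta^2$ and $\Delta g(U)$ is bounded by $n^{o(1)}$ and is $n^{o(1)}$-Lipschitz in $x$. Hence (\ref{max}) applies to these four classes, restricted to $\mathcal B_n$.

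\emph{Step 1: the rate.} We have $P(D^21_{\mathcal B_n})\le n^{o(1)}PH$. For least squares this is immediate. In the binary case it follows from $E(\varepsilon^2\mid T,Z)=\ddot b(x_0)$ and the last bound in (\ref{breg}). Therefore (\ref{max}) gives, uniformly over $\mathcal D_n$,
\[
\Pn D\le-\tfrac12PH+O_\prec(\delta^2).
\]
By R2 and convexity, $\eta_0$ agrees on $[-L_n,L_n]$ with a member of $\mathcal H_n$. Thus $\Psi_n\ge0$ outside a negligible event. It follows that $\Psi_n\prec n\delta^2$ and $P\wh H\prec\delta^2$. By (\ref{breg}) and (\ref{max}),
\[
P\wh D^2+\Pn\wh D^2+P\wh\Delta^2+\Pn\wh\Delta^2\prec\delta^2 .
\]
This proves M2. Put $v=\wh\theta_n-\theta_0$. By (\ref{ident}),
\begin{equation}\label{rate}
|v|\wedge1\prec\delta .
\end{equation}
So far $|\wh\theta_n|\le n$ has not been used. With it, (\ref{rate}) gives $v\prec\delta$. We may therefore assume $|v|\le1/L_n$, so that $\wh U=U+v'Z$ lies in $[-L_n,L_n]$ at every observation.

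\emph{Step 2: optimality in $\eta$.} Let $\wh\varepsilon=Y-\dot b\{\wh\eta_n(\wh U)\}=\varepsilon-\wh\Delta$. Let $\eta_\pm\in\mathcal H_n$ agree with $\eta_0\pm\tau_ng$ on $[-L_n,L_n]$. Compare $\wh\eta_n$ with $\wh\eta_n+(\eta_\pm-\wh\eta_n)/n$, which lies in $\mathcal H_n$. Since $\ddot b\le1$, this gives
\[
\Pn\{\wh\varepsilon\,(\eta_\pm-\wh\eta_n)(\wh U)\}\le\epsilon_n+2K_n^2/n .
\]
By concavity of the criterion in $\eta$,
\[
\Pn\{\wh\varepsilon\,(\wh\eta_n-\eta_0)(\wh U)\}\le\Pn\{m(\wh\theta_n,\wh\eta_n)-m(\wh\theta_n,\eta_0)\}
\le\frac{\Psi_n}n+|\Pn\{m(\wh\theta_n,\eta_0)-m(\theta_0,\eta_0)\}| .
\]
The last term is $O_\prec(\delta n^{-1/2}+\delta^2)$ by Taylor's formula. Adding the two displays, for each sign, shows that $\Pn\{\wh\varepsilon g(\wh U)\}\prec\delta^2$.

Taylor's formula also gives $\Pn\{\varepsilon g(\wh U)\}=\Pn\{\varepsilon g(U)\}+O_\prec(\delta^2)$. The Cauchy--Schwarz inequality and (\ref{max}) give $\Pn\{\wh\Delta g(\wh U)\}=P\{\wh\Delta g(U)\}+O_\prec(\delta^2)$. Hence
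\begin{equation}\label{nuis}
P\{\wh\Delta g(U)\}=\Pn\{\varepsilon g(U)\}+O_\prec(\delta^2),\qquad g\in\{\dot\eta_0,\bar z_1\dot\eta_0,\ldots,\bar z_d\dot\eta_0\}.
\end{equation}

\emph{Step 3: Condition M3.} Let $f(T,Z)$ be smooth with compact support. Integration by parts in $T$ gives $E(f\varepsilon s)=E\{f\dot\mu_0(U)\}$. Thus $E(\varepsilon s\mid T,Z)=\ddot b(x_0)\dot\eta_0(U)$. By the second bound in (\ref{breg}), truncation and $P\wh H\prec\delta^2$,
\begin{equation}\label{pop}
P(\wh D\tZ s)=P\{\wh\Delta\tZ\dot\eta_0(U)\}+O_\prec(\delta^2).
\end{equation}
Let $J=\{Z-\bar z(U)\}\dot\eta_0(U)$. In view of (\ref{nuis}) and (\ref{pop}), M3 holds with $\phi_0=\varepsilon\dot\eta_0(U)$ and $\phi_1=\varepsilon\bar z(U)\dot\eta_0(U)$ once we show that
\begin{equation}\label{last}
P(J\wh\Delta)=Av+O_\prec(\delta^2).
\end{equation}
The resulting $\psi$ is the one in (\ref{eif}).

Write $\wh\Delta=\omega(\wh U)+\mu_0(\wh U)-\mu_0(U)$, where $\omega=\dot b\circ\wh\eta_n-\mu_0$. By Taylor's formula, $P[J\{\mu_0(\wh U)-\mu_0(U)\}]=Av+O(|v|^2)$. For $0\le r\le1$ let $\omega_r=\omega(U+rv'Z)$. Then $P\omega_1^2\prec\delta^2$, and $P(J\omega_0)=0$ because $E(J\mid U)=0$. A change of variable in $T$ moves the shift from $\omega$ to the smooth factors. With $\dot J$ the derivative of $J$ in $U$, this gives
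\[
\frac d{dr}P\omega_r^2=-P(v'Z\,s\,\omega_r^2),\qquad\frac d{dr}P(J\omega_r)=-P\{v'Z\,(\dot J+Js)\,\omega_r\}.
\]
The first derivative is at most $CK_n|v|(P\omega_r^2)^{1/2}$ in absolute value. Hence
\[
\sup_{0\le r\le1}(P\omega_r^2)^{1/2}\le(P\omega_1^2)^{1/2}+CK_n|v|\prec\delta .
\]
The second derivative is at most $C|v|(P\omega_r^2)^{1/2}$ in norm. Therefore $P(J\omega_1)\prec\delta^2$, which proves (\ref{last}). $\Box$

\subsection{Proof of Corollary \ref{c2}}

Since $X$ has moments of all orders, a diagonal argument gives $L_n=n^{o(1)}$, with $L_n\ge\log n$, for which the event in R2 is negligible. Each $g$ in R2 satisfies $|\dot g(u)|\lesssim(1+|u|)^C\dot\eta_0(u)$. For a large enough $C'\ge2$, take $\tau_n=L_n^{-C'}$ and $K_n=L_n^{C'}$. Let $\mathcal H_n$ consist of the nondecreasing functions bounded by $K_n$. For large $n$, the functions $\eta_0\pm\tau_ng$ are increasing and bounded by $K_n$ on $[-L_n,L_n]$. Extending them by constants verifies R2.

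As $\theta$ varies, the indices of $n$ given points have $O(n^{2d})$ orderings, ties included. For each ordering, the monotone functions bounded by $K_n$ have entropy $O(K_n/r)$ (van der Vaart and Wellner, 1996, Theorem 2.7.5). So the entropy bound of R3 holds with $\nu=1$.

For (\ref{ident}), note that $\Var Z$ is nonsingular because $A$ is. As $p$ is positive and continuous, there is a bounded set $\mathcal Z$ with two properties: $\Var(Z\mid Z\in\mathcal Z)$ is nonsingular, and the density of $U$ given $Z=z$ is bounded below on $[-2,2]$, uniformly in $z\in\mathcal Z$. Put $v=\theta-\theta_0$ and regard $\Delta$ as a function of $(u,z)$. Take $z_1,z_2\in\mathcal Z$ with $v'(z_2-z_1)\ge0$, and let $w=v'(z_2-z_1)\wedge1$. For $|u|\le1$, monotonicity of $\eta$ gives
\[
\Delta(u,z_2)-\Delta(u+w,z_1)\ge\mu_0(u+w)-\mu_0(u)\gtrsim w .
\]
Square this and integrate over $u$, $z_1$ and $z_2$. The result is $P\Delta^2\gtrsim|v|^2\wedge1$.

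It remains to relate the unrestricted maximizer to $\mathcal H_n$. Clip its link at $\pm K_n$. For least squares, the fitted values are bounded by $\max_i|Y_i|$, so they are unchanged outside a negligible event. For the likelihood, the fitted probabilities are averages of the $Y_i$ over blocks, so they lie in $\{0,1\}\cup[1/n,1-1/n]$. Clipping then lowers the criterion by at most $ne^{-K_n}$. In both cases $\epsilon_n$ is negligible. By (\ref{rate}), $\wh\theta_n$ is reset to zero only on a negligible event. Theorem~\ref{t3} now applies with $a=1/3$, and (\ref{range}) becomes $3/4<\beta<6/7$. $\Box$

\begin{thebibliography}{99}\small
\bibitem{bdj} Balabdaoui, F., Durot, C. and Jankowski, H. (2019). Least squares estimation in the monotone single index model. \emph{Bernoulli} 25, 3276--3310.
\bibitem{bg} Balabdaoui, F. and Groeneboom, P. (2021). Profile least squares estimators in the monotone single index model. arXiv:2001.05454.
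\bibitem{bgh} Balabdaoui, F., Groeneboom, P. and Hendrickx, K. (2019). Score estimation in the monotone single-index model. \emph{Scand. J. Statist.} 46.
\bibitem{bds} Banerjee, M., Durot, C. and Sen, B. (2019). Divide and conquer in nonstandard problems and the super-efficiency phenomenon. \emph{Ann. Statist.} 47.
\bibitem{br} Breiman, L. (1996). Bagging predictors. \emph{Machine Learning} 24.
\bibitem{by} B\"uhlmann, P. and Yu, B. (2002). Analyzing bagging. \emph{Ann. Statist.} 30.
\bibitem{c} Cheng, G. (2015). Moment consistency of the exchangeably weighted bootstrap for semiparametric M-estimation. \emph{Scand. J. Statist.} 42. arXiv:1109.4204.
\bibitem{ch} Cheng, G. and Huang, J. Z. (2010). Bootstrap consistency for general semiparametric M-estimation. \emph{Ann. Statist.} 38.
\bibitem{co1} Cosslett, S. R. (1983). Distribution-free maximum likelihood estimator of the binary choice model. \emph{Econometrica} 51.
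\bibitem{co2} Cosslett, S. R. (1987). Efficiency bounds for distribution-free estimators of the binary choice and the censored regression models. \emph{Econometrica} 55.
\bibitem{dn} Ding, Y. and Nan, B. (2011). A sieve M-theorem for bundled parameters in semiparametric models, with application to the efficient estimation in a linear model for censored data. \emph{Ann. Statist.} 39.
\bibitem{e} Efron, B. (2014). Estimation and accuracy after model selection. \emph{J. Amer. Statist. Assoc.} 109.
\bibitem{gh} Groeneboom, P. and Hendrickx, K. (2018). Current status linear regression. \emph{Ann. Statist.} 46. arXiv:1601.00202.
\bibitem{i} Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. \emph{J. Econometrics} 58.
\bibitem{ks} Klein, R. W. and Spady, R. H. (1993). An efficient semiparametric estimator for binary response models. \emph{Econometrica} 61.
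\bibitem{lh} Lin, Z. and Han, F. (2026). Bootstrap consistency for general double/debiased machine learning estimators. arXiv:2604.17239.
\bibitem{mvw} Murphy, S. A., van der Vaart, A. W. and Wellner, J. A. (1999). Current status regression. \emph{Math. Methods Statist.} 8.
\bibitem{p} Pimentel, L. P. R. (2014). On the location of the maximum of a continuous stochastic process. \emph{J. Appl. Probab.} 51. arXiv:1207.4469.
\bibitem{pw} Pr{\ae}stgaard, J. and Wellner, J. A. (1993). Exchangeably weighted bootstraps of the general empirical process. \emph{Ann. Probab.} 21.
\bibitem{sls} Shi, C., Lu, W. and Song, R. (2018). A massive data framework for M-estimators with cubic-rate. \emph{J. Amer. Statist. Assoc.} 113.
\bibitem{t} Talagrand, M. (1996). How much are increasing sets positively correlated? \emph{Combinatorica} 16.
\bibitem{tw} Tang, Z. and Westling, T. (2024). Consistency of the bootstrap for asymptotically linear estimators based on machine learning. arXiv:2404.03064.
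\bibitem{vw} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\bibitem{wa} Wager, S. and Athey, S. (2018). Estimation and inference of heterogeneous treatment effects using random forests. \emph{J. Amer. Statist. Assoc.} 113.
\end{thebibliography}

\end{document}
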